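\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\stars}{\mathrm{stars}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dtv}{d_{TV}}
\newcommand{\accept}{\textsf{accept}}
\newcommand{\reject}{\textsf{reject}}

\title{Optimal Uniformity and Product Identity Testing\\ over Hypergrids with Subcube Conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
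We show that the number of subcube conditional queries needed to test uniformity over
$[m_1]\times\cdots\times[m_n]$ is $\Theta(\sqrt{m_1+\cdots+m_n}/\eps^2)$. This improves the
$\widetilde O(m^{21}\sqrt n/\eps^2)$ bound of Chen and Marcussen, where $m=\max_i m_i$, and answers
their question about the dependence on $n$, $m$ and $\eps$. The bound has no logarithmic factors, which is
new even for the hypercube. With the same number of queries, made in two rounds, the algorithm tests
identity to any given product distribution.

The analysis does not use Pisier's inequality. It rests on a truncated $L^1$ Poincar\'e-type inequality
for random restrictions and on a pinning lemma that controls the variance of a collision statistic.
\end{abstract}

\tableofcontents

\section{Introduction}

Deciding whether an unknown distribution $p$ on a set $\calX$ is uniform or $\eps$-far from uniform in
total variation distance takes $\Theta(\sqrt{|\calX|}/\eps^2)$ independent samples \cite{Pan08,VV17}.
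On a hypergrid $\calX=[m_1]\times\cdots\times[m_n]$ this is exponential in $n$. The \emph{subcube
conditioning model} \cite{CRS15,BC18} avoids this cost by letting the tester fix some of the coordinates.
A query is a \emph{restriction} $\rho$, with $\rho_i\in[m_i]\cup\{*\}$ for each $i$. The answer is a fresh
sample $x\sim p$, conditioned on $x_i=\rho_i$ whenever $\rho_i\neq *$.

On the hypercube, Canonne, Chen, Kamath, Levi and Waingarten \cite{CCKLW21} test uniformity with
$\widetilde O(\sqrt n/\eps^2)$ such queries. Chen and Marcussen \cite{CM24} extended their approach to
hypergrids and obtained $\widetilde O(m^{21}\sqrt n/\eps^2)$, where $m=\max_i m_i$. An incomparable bound
of $\widetilde O(n\sqrt m/\eps^2)$ follows from the work of Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda
\cite{BCSV23}. To our knowledge these are the best upper bounds so far, while the lower bound on $[m]^n$ is
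$\Omega(\sqrt{nm}/\eps^2)$ \cite{BGKV21}. Chen and Marcussen ask for tight bounds in all three parameters.
Both \cite{CM24} and \cite{BCSV23} also raise the problem of replacing the uniform distribution by a
general product distribution, for which no bound sublinear in $n$ appears to be known.

\emph{We determine the query complexity of uniformity testing on every hypergrid up to an absolute
constant, and we extend the upper bound to all product distributions.}

\subsection{Our Contributions}

Throughout, $m_i\ge2$ for all $i$, and
\[
M:=m_1+\cdots+m_n .
\]
An \emph{$\eps$-tester for identity to $q$} accepts with probability at least $2/3$ if $p=q$, and rejects
with probability at least $2/3$ if $\dtv(p,q)\ge\eps$. The unknown distribution $p$ is arbitrary.

\begin{theorem}[Uniformity Testing]\label{thm:unif}
For all $n$, $m_1,\dots,m_n$ and $\eps\in(0,1/12]$, the subcube query complexity of $\eps$-testing
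uniformity over $[m_1]\times\cdots\times[m_n]$ is $\Theta(\sqrt M/\eps^2)$, with absolute implied
constants. In particular, on $[m]^n$ it is $\Theta(\sqrt{nm}/\eps^2)$.
\end{theorem}

The upper bound is a special case of the next theorem, which makes no assumption on the marginals of $q$.

\begin{theorem}[Identity Testing for Product Distributions]\label{thm:main}
For every product distribution $q=q_1\otimes\cdots\otimes q_n$ on $[m_1]\times\cdots\times[m_n]$ and every
$\eps\in(0,1]$, there is an $\eps$-tester for identity to $q$ that makes $O(\sqrt M/\eps^2)$ subcube
queries. The queries are made in two rounds, and none conditions on a subcube of probability zero.
\end{theorem}

One round is not enough. For constant $\eps$, non-adaptive uniformity testing needs $\Omega(\log|\calX|)$
queries even if arbitrary subsets may be conditioned on \cite{ACK18}. On the hypercube this is $\Omega(n)$.

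The lower bound in Theorem~\ref{thm:unif} is due to \cite{BGKV21} when all the $m_i$ are equal.
Appendix~\ref{app} gives the routine extension to unequal alphabets.

\subsection{Proof Overview and Comparison with Previous Work}\label{sec:overview}

As in \cite{CCKLW21,CM24}, the tester draws a random restriction and examines the one-dimensional marginals
of the restricted distribution. Let $\stars(\rho)=\{i:\rho_i=*\}$. We write $p_{|\rho}$ for the law of
$x_{\stars(\rho)}$ when $x\sim p$ is conditioned on agreeing with $\rho$, and $p_i^\rho$ for its marginal
on $i\in\stars(\rho)$.

\begin{definition}[Random Restrictions]
For $\sigma\in[0,1]$, a restriction $\rho\sim\calD_\sigma(p)$ is obtained from a sample $x\sim p$ by
replacing each coordinate by $*$ independently with probability $\sigma$. For an integer $j\ge0$, a
restriction $\rho\sim\calR_j(p)$ is obtained by choosing $\tau$ uniformly in $[2^{-j}/8,\,2^{-j}/4]$ and
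then drawing $\rho\sim\calD_\tau(p)$.
\end{definition}

\begin{definition}[Marginal Discrepancy]
For $u,w\ge0$ let $\Delta(u,w)=(u-w)^2/(u+w)$, with $\Delta(0,0)=0$. Define
\[
V(\rho)=\sum_{i\in\stars(\rho)}\ \sum_{a\in[m_i]}\Delta\big(p_i^\rho(a),\,q_i(a)\big).
\]
We write $V_j$ for the random variable $V(\rho)$ with $\rho\sim\calR_j(p)$.
\end{definition}

Theorem~\ref{thm:main} follows from two results. The first says that if $p$ is far from $q$, then some
$V_j$ is often large. Let $\psi(u)=u\ln(e/u)$, with $\psi(0)=0$.

\begin{theorem}\label{thm:structure}
There is an absolute constant $C_1\ge1$ such that for every distribution $p$, every product distribution
$q$ and every integer $J\ge1$,
\[
\dtv(p,q)\le \frac{n}{2^{J}}+C_1\sum_{j=0}^{J-1}
\Big(\E\big[\sqrt{V_j}\cdot\one\{V_j\le1\}\big]+\psi\big(\Pr[V_j>1]\big)\Big).
\]
\end{theorem}

The second says that a large value of $V_j$ can be detected cheaply.

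\begin{theorem}\label{thm:collision}
There is an absolute constant $C_2$ such that the following holds for all integers $j\ge0$, $N\ge2$ and all
$v\in(0,1]$. Let $\kappa=C_2\,2^{-j}M/(Nv)^2$. The procedure \textsc{CollisionTest}$(j,v,N)$ of
Algorithm~\ref{alg:collision} makes $N+1$ queries, and:
\begin{enumerate}
\item if $p=q$, it rejects with probability at most $\kappa$;
\item for every $p$, it rejects with probability at least $\frac12\Pr[V_j\ge v]-\kappa$.
\end{enumerate}
\end{theorem}

\subsubsection{A Truncated Poincar\'e-Type Inequality}

The counterpart of Theorem~\ref{thm:structure} in \cite{CM24} is derived from a robust Pisier inequality
and an orientation of the edges of the grid. It loses a factor of $m^{7.5}\,\mathrm{polylog}(nm)$, and the
tester must apply it recursively.

We argue by duality instead. Let $h$ be the indicator of $\{x:p(x)>q(x)\}$. Reveal the coordinates of
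$x\sim p$ in random order, and track the expectation of $h$ when the hidden coordinates are filled in from
$q$. On average this quantity increases by exactly $\dtv(p,q)$. Its drift is the inner product of the
errors $p_i^\rho-q_i$ with the degree-one part of the restricted function $h$. By Bessel's inequality, the
degree-one part has norm at most $1/2$, whatever the alphabets are.

This alone would allow the distance to come from rare restrictions with huge marginal errors. Searching
over all such error sizes would cost logarithmic factors. In Theorem~\ref{thm:structure}, a restriction
with $V>1$ is charged only for its probability. To achieve this we exploit the symmetry between the
coordinates about to be revealed and those that will stay hidden for longer.

\subsubsection{Mean Testing at a Random Time}

The mean tester of \cite{CM24} works for every distribution and reduces to $m^2$ Boolean instances. For
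general $q$, no mean tester of that generality is efficient enough. For example, let
$q=\mathrm{Ber}(1/n)^{\otimes n}$, and move a $1/n$ fraction of its mass to the all-ones point. The marginal
discrepancy is $\Theta(1)$, yet $o(n)$ samples cannot detect the change.

Such examples have strongly correlated coordinates, and revealing a few more coordinates destroys the
correlation. We prove that the relevant correlations total only $O(M)$ on average over the restriction
parameter $\tau$. This is why $\tau$ is random in $\calR_j(p)$. A weighted count of collisions then
suffices.

\subsection{Background and Related Work}

\noindent\textbf{Subcube conditioning:} Conditional sampling was introduced in \cite{CFGM16,CRS15}, and its
subcube version was first studied in \cite{BC18}. Testing the marginals of a random restriction is the idea
of \cite{CCKLW21}. On the hypercube, identity to an arbitrary distribution can be tested with
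$\widetilde O(n/\eps^2)$ queries \cite{AFL24}. Total variation cannot be replaced by KL divergence in our
theorems, because uniformity testing then needs a number of queries linear in $n$ \cite{BCSV23}. Our lower
bound concerns the model of \cite{CM24}, in which each coordinate is either fixed or free. It does not
cover oracles that can confine a coordinate to a subset of its alphabet.\medskip

\noindent\textbf{Testing product distributions:} If $p$ is promised to be a product distribution, then
$\Theta(\sqrt{nm}/\eps^2)$ ordinary samples are necessary and sufficient for identity testing on $[m]^n$.
See \cite{CDKS17,DP17} for $m=2$ and \cite{BGKV21} for general $m$. By Theorem~\ref{thm:main}, subcube
queries remove the promise at the cost of a constant factor.\medskip

\noindent\textbf{Sources of the techniques:} Proving an $L^1$ Poincar\'e inequality by interpolating against
a bounded dual function is a classical method \cite{Pis86}. For recent forms of it, and for the pathwise
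view of Boolean functions, see \cite{IvHV20,EG22}. Lemma~\ref{lem:pinning} is a $\chi^2$-type variant of
the pinning, or correlation rounding, lemma \cite{Mon08,RT12}, with a different potential function.
Collision statistics go back to \cite{GR00}, and weighted versions appear in \cite{ADK15,BGKV21}. In the
analysis we raise small reference probabilities, as in \cite{DP17,BGKV21}, and cap the weights of heavy
symbols, in the spirit of the flattening of \cite{DK16}. The division of the query budget among scales is
the standard bucketing strategy, also used in \cite{CCKLW21,CM24}.

\subsection{Notation}\label{sec:notation}

For $i\in\stars(\rho)$, the restriction $\rho^{i\to a}$ is $\rho$ with its $i$th entry set to $a$.

We couple the distributions $\calD_s(p)$ as follows. Draw $x\sim p$ and independent uniform
$U_1,\dots,U_n\in(0,1)$. Let $T_s=\{i:U_i\le s\}$, and let $\rho_s$ have stars on $T_s$ and agree with $x$
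elsewhere. Then $\rho_s\sim\calD_s(p)$, the restriction $\rho_1$ is all stars, and $\rho_0=x$. Thus
coordinates are revealed as $s$ decreases.

We use the Margulis--Russo formula. If $R$ contains each element of a finite set independently with
probability $\pi\in(0,1]$, and $G$ is any real function of $R$, then
\begin{equation}\label{eq:russo}
-\pi\,\frac{d}{d\pi}\,\E[G(R)]=\E\sum_{i\in R}\big(G(R\setminus\{i\})-G(R)\big).
\end{equation}
To see this, give each element its own probability and note that $\E[G(R)]$ is affine in each of them.

We also use three elementary facts about $\Delta$. For $u,w\ge0$ and $\delta>0$,
\begin{gather}
u\le 3w+2\Delta(u,w),\label{eq:D1}\\
\Delta(u,w)-3\delta\le\Delta(u,w+\delta)\le\Delta(u,w)+\delta,\label{eq:D2}\\
\Delta(u,w)\ge u/3\quad\text{if }u>3w.\label{eq:D3}
\end{gather}
Indeed, let $z=(u-w)/(u+w)\in[-1,1]$, so that $\Delta(u,w)=z(u-w)$. If $u>3w$, then $z>1/2$ and
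$u-w>2u/3$. This gives \eqref{eq:D1} and \eqref{eq:D3}. For \eqref{eq:D2}, note that
$\partial_w\Delta=-2z-z^2\in[-3,1]$.

\section{The Algorithm}\label{sec:alg}

In this section we deduce Theorem~\ref{thm:main} from Theorems~\ref{thm:structure}
and~\ref{thm:collision}. For a set $T\subseteq[n]$ and $y,z\in\prod_{i\in T}[m_i]$, let
\[
K(y,z)=\sum_{i\in T}\left(\frac{\one\{y_i=z_i\}}{q_i(y_i)}-1\right),
\]
with the conventions $0/0=0$ and $1/0=+\infty$. Set
\[
J=\lceil\log_2(2n/\eps)\rceil,\qquad \eps_j=\frac{\eps\,2^{-j/8}}{1200\,C_1},\qquad
k_j=\lfloor\log_2(1/\eps_j)\rfloor .
\]
For $0\le j<J$ and $0\le k\le k_j$, set
\[
v_{j,k}=4^k\eps_j^2\le1,\qquad \eta_k=2^{-9k/8},\qquad R_k=\Big\lceil\frac{8}{\eta_k}\Big\rceil,\qquad
N_{j,k}=1+\left\lceil\frac{100}{v_{j,k}}\sqrt{\frac{C_2\,2^{-j}M\cdot2^{(j+k)/8}}{\eta_k}}\ \right\rceil .
\]

\begin{algorithm}[ht]
\caption{\textsc{CollisionTest}$(j,v,N)$}\label{alg:collision}
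\begin{algorithmic}[1]
\State Draw $\rho\sim\calR_j(p)$, using one unconditioned sample
\State Draw $y^1,\dots,y^N\sim p_{|\rho}$, using $N$ queries to $\rho$
\State Compute $Y=\binom N2^{-1}\sum_{r<r'}K(y^r,y^{r'})$, with $T=\stars(\rho)$
\State \Return \reject{} if $Y\ge v/4$, and \accept{} otherwise
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\textsc{SubCondId}$(q,\eps)$}\label{alg:main}
\begin{algorithmic}[1]
\For{$j=0,\dots,J-1$ and $k=0,\dots,k_j$}
\State Run \textsc{CollisionTest}$(j,v_{j,k},N_{j,k})$ independently $R_k$ times
\EndFor
\State \Return \reject{} if some run rejects, and \accept{} otherwise
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tester is Algorithm~\ref{alg:main}. Its parameters are fixed in advance, so it can request all
unconditioned samples in one round and all conditioned samples in a second. Every queried subcube contains
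a sample from $p$, and hence has positive probability.

We use the bounds $\sum_{j\ge0}2^{-j/8}<13$ and $R_k\le9/\eta_k$. For the pair $(j,k)$, the quantity
$\kappa$ of Theorem~\ref{thm:collision} satisfies
\begin{equation}\label{eq:kappa}
\kappa\le10^{-4}\,\eta_k\,2^{-(j+k)/8}.
\end{equation}

\emph{Completeness.} If $p=q$, then by \eqref{eq:kappa} and a union bound the tester rejects with
probability at most $9\cdot10^{-4}\cdot13^2<1/3$.

\emph{Soundness.} Let $\dtv(p,q)\ge\eps$. We claim that $\Pr[V_j\ge v_{j,k}]\ge\eta_k$ for some pair
$(j,k)$. Suppose not. Since $2^{k_j+1}\eps_j>1$, for every $j<J$ we have
\[
\E\big[\sqrt{V_j}\cdot\one\{V_j\le1\}\big]\le\eps_j+\sum_{k=0}^{k_j}2^{k+1}\eps_j\,\eta_k\le27\eps_j,
\qquad
\Pr[V_j>1]\le\eta_{k_j}\le(2\eps_j)^{9/8}.
\]
The inequality $\ln t\le t-1$, applied to $t=u^{-1/9}$, shows that $\psi(u)\le9u^{8/9}$. Hence
$\psi(\Pr[V_j>1])\le18\eps_j$, and Theorem~\ref{thm:structure} gives
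\[
\dtv(p,q)\le\frac\eps2+45\,C_1\sum_{j<J}\eps_j\le\frac\eps2+\frac{585}{1200}\,\eps<\eps .
\]
This contradiction proves the claim. For the pair $(j,k)$ that it provides, Theorem~\ref{thm:collision} and
\eqref{eq:kappa} show that each run rejects with probability at least $\eta_k/4$. So all $R_k$ runs accept
with probability at most $e^{-2}<1/3$.

\emph{Query complexity.} The pair $(j,k)$ uses
\[
R_k(N_{j,k}+1)=O\big(2^{9k/8}\big)+O\big(\sqrt M/\eps^2\big)\cdot2^{-3j/16}\,2^{-k/4}
\]
queries. The second terms sum to $O(\sqrt M/\eps^2)$. The first terms sum to
$O\big(\sum_{j<J}\eps_j^{-9/8}\big)=O(n^{9/64}\eps^{-81/64})$, which is also $O(\sqrt M/\eps^2)$.
\end{proof}

\section{From Total Variation Distance to Marginals}\label{sec:structure}

This section proves Theorem~\ref{thm:structure}. Fix a function $h:\calX\to[0,1]$. Extend it to
restrictions by letting $h(\rho)$ be the expectation of $h$ when each star $i$ of $\rho$ is filled in
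independently from $q_i$. In the coupling of Section~\ref{sec:notation}, $h(\rho_1)=\E_q[h]$ and
$\E[h(\rho_0)]=\E_p[h]$.

\subsection{The Effect of Revealing One Coordinate}

For a restriction $\rho$ and $i\in\stars(\rho)$, define $g_i^\rho(a)=h(\rho^{i\to a})-h(\rho)\in[-1,1]$.

\begin{lemma}\label{lem:bessel}
Let $\rho'$ be a restriction of positive probability under $p$, with $\stars(\rho')\subseteq\stars(\rho)$
and $V(\rho')\le1$. Then, writing $g_i=g_i^\rho$,
\[
\sum_{i\in\stars(\rho')}\E_{a\sim p_i^{\rho'}}\big[g_i(a)^2\big]\le3
\qquad\text{and}\qquad
\sum_{i\in\stars(\rho')}\E_{a\sim p_i^{\rho'}}\big[g_i(a)\big]\le\sqrt{3V(\rho')}.
\]
\end{lemma}

\begin{proof}
Fill the stars of $\rho$ with independent $z_i\sim q_i$, and consider the resulting value of $h$. Its
orthogonal projection onto the mean-zero functions of $z_i$ is $g_i(z_i)$. These subspaces are mutually
orthogonal, and a $[0,1]$-valued random variable has variance at most $1/4$. So Bessel's inequality gives
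$\sum_{i,a}q_i(a)g_i(a)^2\le1/4$.

From here on, sums run over $i\in\stars(\rho')$ and $a\in[m_i]$, and $p_i=p_i^{\rho'}$. By \eqref{eq:D1}
and $|g_i|\le1$,
\[
\sum_{i,a}p_i(a)g_i(a)^2\le\frac34+2V(\rho')\le\frac{11}4 .
\]
This proves the first bound. Since $\E_{q_i}[g_i]=0$, the Cauchy--Schwarz inequality gives
\[
\sum_{i,a}p_i(a)g_i(a)=\sum_{i,a}\big(p_i(a)-q_i(a)\big)g_i(a)
\le\sqrt{V(\rho')}\,\Big(\sum_{i,a}\big(p_i(a)+q_i(a)\big)g_i(a)^2\Big)^{1/2}\le\sqrt{3V(\rho')}.\qedhere
\]
\end{proof}

\subsection{Halving the Number of Stars}

The main lemma bounds the progress made between $\sigma$ and $\sigma/2$ by the marginal discrepancy at a
later time $\tau$.

\begin{lemma}\label{lem:halving}
There is an absolute constant $C$ such that for all $\sigma\in(0,1]$, $\tau\in[\sigma/8,\sigma/4]$ and
$L\ge384$, the random variable $V=V(\rho_\tau)$ satisfies
\[
\E[h(\rho_{\sigma/2})]-\E[h(\rho_\sigma)]\le
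C\Big(\E\big[\sqrt V\cdot\one\{V\le1\}\big]+L\Pr[V>1]+e^{-L/1024}\Big).
\]
\end{lemma}

\begin{proof}
Let $E$ be the event $V\le1$, and let $\phi(s)=\E[\one_E\,h(\rho_s)]$ for $s\in[\sigma/2,\sigma]$. Since
$0\le h\le1$,
\begin{equation}\label{eq:reduce}
\E[h(\rho_{\sigma/2})]-\E[h(\rho_\sigma)]\le\phi(\sigma/2)-\phi(\sigma)+\Pr[E^c].
\end{equation}
We bound $-s\phi'(s)$ for a fixed $s$. Put $\theta=\tau/s\in[1/8,1/2]$. For $i\in T_s$ let
\[
d_i=g_i^{\rho_s}(x_i),\qquad \xi_i=\one\{i\in T_\tau\},
\]
and let $Q=\sum_{i\in T_s}d_i^2$. We will condition in two different ways.
\begin{enumerate}
\item[(A)] Given $(\rho_s,\rho_\tau)$, the event $E$, the functions $g_i^{\rho_s}$ and the numbers $d_i$
for $i\in T_s\setminus T_\tau$ are determined. The hidden part $x_{T_\tau}$ has law $p_{|\rho_\tau}$.
\item[(B)] Given $(x,T_s)$, all the $d_i$ are determined, and so is $Q$. The $\xi_i$ are independent
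Bernoulli variables with mean $\theta$.
\end{enumerate}

\emph{Step 1: the derivative.} Given $(x,T_\tau)$, the event $E$ is determined, and $T_s\setminus T_\tau$
contains each element of $[n]\setminus T_\tau$ independently with probability $\pi=(s-\tau)/(1-\tau)$.
Since $\pi\frac d{d\pi}=(s-\tau)\frac d{ds}$, formula \eqref{eq:russo} gives
\[
-s\phi'(s)=\E\Big[\one_E\sum_{i\in T_s}\frac{1-\xi_i}{1-\theta}\,d_i\Big].
\]
Let $Z=\sum_{i\in T_s}(\theta-\xi_i)d_i$. The identity
$\frac{1-\xi_i}{1-\theta}=\frac{\xi_i}\theta+\frac{\theta-\xi_i}{\theta(1-\theta)}$ yields
\begin{equation}\label{eq:swap}
-s\phi'(s)=\frac1\theta\,\E\Big[\one_E\sum_{i\in T_\tau}d_i\Big]+\frac{\E[\one_EZ]}{\theta(1-\theta)} .
\end{equation}
By (A) and Lemma~\ref{lem:bessel}, the first term is at most $8\sqrt3\,\E[\sqrt V\,\one_E]$.

\emph{Step 2: the error term.} Under (B), $Z$ has mean zero. Hence $\E[\one\{Q\le L\}Z]=0$, and so
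\[
\E[\one_EZ]=\E\big[\one_E\one\{Q>L\}Z\big]-\E\big[\one_{E^c}\one\{Q\le L\}Z\big].
\]
Let $Q'=\max(Q,L)$. Under (B), Hoeffding's inequality gives $\Pr[|Z|\ge u]\le2e^{-2u^2/Q'}$, which is at
most $2e^{-2u}$ for $u\ge Q'$. Integrating, $\E[(|Z|-Q')_+]\le e^{-2L}$. Using $|Z|\le Q'+(|Z|-Q')_+$ on
the two disjoint events above, we obtain
\begin{equation}\label{eq:error}
\E[\one_EZ]\le\E\big[\one_E\one\{Q>L\}Q\big]+L\Pr[E^c]+e^{-2L}.
\end{equation}

\emph{Step 3: on $E$, large values of $Q$ are exponentially rare.} We show that
\begin{equation}\label{eq:tail}
\E\big[\one_E\one\{Q>L\}Q\big]\le600\,e^{-L/1024}.
\end{equation}
Split $Q=Q_{\rm hid}+Q_{\rm rev}$, where $Q_{\rm hid}=\sum_{i\in T_\tau}d_i^2$ and
$Q_{\rm rev}=\sum_{i\in T_s\setminus T_\tau}d_i^2$. Let $B$ be the event $|Q_{\rm hid}-\theta Q|>Q/16$.
Outside $B$ we have $Q_{\rm hid}\ge Q/16$ and $Q_{\rm rev}\ge Q/4$. Since $\sum_id_i^4\le Q$, Hoeffding's
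inequality shows that $B$ has probability at most $2e^{-Q/128}$ under (B). Therefore
\[
r:=\E\big[\one_B\one\{Q>L/4\}Q\big]\le\sup_{u>L/4}2u\,e^{-u/128}\le200\,e^{-L/1024}.
\]
Let $F=E\cap\{Q_{\rm rev}>L/4\}$. This event is determined under (A), so Lemma~\ref{lem:bessel} gives
$\E[\one_FQ_{\rm hid}]\le3\Pr[F]$. Since $Q>L/4$ on $F$,
\[
\E[\one_FQ]\le16\,\E[\one_FQ_{\rm hid}]+r\le48\Pr[F]+r\le\frac{192}L\,\E[\one_FQ]+r .
\]
As $L\ge384$, it follows that $\E[\one_FQ]\le2r$. Finally, $E\cap\{Q>L\}\subseteq F\cup B$. So the left
side of \eqref{eq:tail} is at most $3r$, which proves \eqref{eq:tail}.

\emph{Conclusion.} Since $1/(\theta(1-\theta))\le10$, equations \eqref{eq:swap}--\eqref{eq:tail} give
\[
-s\phi'(s)\le8\sqrt3\,\E[\sqrt V\,\one_E]+10L\Pr[E^c]+6010\,e^{-L/1024}.
\]
Integrate against $ds/s$ over $[\sigma/2,\sigma]$ and apply \eqref{eq:reduce}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}

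Take $h=\one\{p>q\}$, so that $\dtv(p,q)=\E[h(\rho_0)]-\E[h(\rho_1)]$. The restriction $\rho_{2^{-J}}$
equals $\rho_0$ except with probability at most $n2^{-J}$. Hence
\[
\dtv(p,q)\le n2^{-J}+\sum_{j=0}^{J-1}\Big(\E[h(\rho_{2^{-j-1}})]-\E[h(\rho_{2^{-j}})]\Big).
\]
Apply Lemma~\ref{lem:halving} with $\sigma=2^{-j}$, and average over $\tau$ uniform in
$[\sigma/8,\sigma/4]$. With $u=\Pr[V_j>1]$, this bounds the $j$th term by
\[
C\Big(\E\big[\sqrt{V_j}\cdot\one\{V_j\le1\}\big]+Lu+e^{-L/1024}\Big)\qquad\text{for every }L\ge384 .
\]
If $u>0$, choose $L=1024\ln(e/u)$, so that $Lu+e^{-L/1024}\le1025\,\psi(u)$. If $u=0$, let $L\to\infty$.
\qed

\section{Mean Testing with Collisions}\label{sec:collision}

This section proves Theorem~\ref{thm:collision}. Fix $v\in(0,1]$, and set
\[
\delta=\frac v{8M},\qquad \tilde q_i(a)=q_i(a)+\delta .
\]
Let $\rho$ be a restriction of positive probability under $p$. When $\rho$ is clear, we write
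$T=\stars(\rho)$, $p_i=p_i^\rho$ and $V=V(\rho)$, and sums over $i,a$ run over $i\in T$ and $a\in[m_i]$.
Define the weights
\begin{equation}\label{eq:weights}
w_i(a)=\frac1{\max\{\tilde q_i(a),\,p_i(a)/3\}}
\le\min\left\{\frac1{q_i(a)},\ \frac3{p_i(a)},\ \frac4{p_i(a)+\tilde q_i(a)}\right\}.
\end{equation}
They depend on $p$ and are used only in the analysis. Let $\Phi(y)$ be the vector with entries
$\Phi_{i,a}(y)=\sqrt{w_i(a)}\,\one\{y_i=a\}$. Let $\nu$ and $\Sigma$ be the mean and the covariance matrix
of $\Phi(y)$ for $y\sim p_{|\rho}$, and put
\[
X(\rho)=\|\Sigma\|_F^2 .
\]

\subsection{Collisions under a Fixed Restriction}

\begin{lemma}\label{lem:fixed}
Fix $\rho$, and let $Y$ be the statistic of Algorithm~\ref{alg:collision}.
\begin{enumerate}
\item If $p=q$, then $\Pr[Y\ge v/4]\le64M/(Nv)^2$.
\item If $V(\rho)\ge v$ and $N\ge700\sqrt{X(\rho)}/V(\rho)$, then $\Pr[Y\ge v/4]\ge1/2$.
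\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $p=q$. Then $\E_z[K(y,z)]=0$ for every $y$ in the support. So the terms of $Y$ have mean zero and
are uncorrelated. Each has variance $\sum_{i\in T}(|\mathrm{supp}\,q_i|-1)\le M$. Thus
$\Var[Y]\le4M/N^2$, and part 1 follows from Chebyshev's inequality.

For part 2, let $K'(y,z)=\langle\Phi(y),\Phi(z)\rangle-|T|$, and let $Y'$ be the average of $K'$ over the
same pairs of samples. By \eqref{eq:weights} we have $K\ge K'$ pointwise. So it suffices to show that
$\Pr[Y'\ge v/4]\ge1/2$. Let $\tilde V=\sum_{i,a}\Delta(p_i(a),\tilde q_i(a))$. By \eqref{eq:D2} and
$M\delta=v/8\le V/8$,
\[
5V/8\le\tilde V\le9V/8 .
\]

\emph{The mean.} We have $\sum_a(\tilde q_i(a)-2p_i(a))=-1+m_i\delta$. Therefore
\[
\E[Y']=\sum_{i,a}w_i(a)p_i(a)^2-|T|\ \ge\ \sum_{i,a}\Big(w_i(a)p_i(a)^2-2p_i(a)+\tilde q_i(a)\Big)-M\delta .
\]
The summand equals $(p_i(a)-\tilde q_i(a))^2/\tilde q_i(a)$ if $p_i(a)\le3\tilde q_i(a)$, and
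$p_i(a)+\tilde q_i(a)$ otherwise. In both cases it is at least $\Delta(p_i(a),\tilde q_i(a))$. Hence
$\E[Y']\ge\tilde V-V/8\ge V/2$.

\emph{The variance.} Write
\[
Y'-\E[Y']=\frac2N\sum_r\langle\nu,\Phi(y^r)-\nu\rangle
+\binom N2^{-1}\sum_{r<r'}\langle\Phi(y^r)-\nu,\ \Phi(y^{r'})-\nu\rangle .
\]
All the summands are uncorrelated, so
\[
\Var[Y']\le\frac4N\,\Var\big[\langle\nu,\Phi(y)\rangle\big]+\frac{4X}{N^2}.
\]
Let $\beta$ be the vector with entries $\beta_{i,a}=(w_i(a)p_i(a)-1)/\sqrt{w_i(a)}$. Then
$\langle\nu,\Phi(y)\rangle=\langle\beta,\Phi(y)\rangle+|T|$ for all $y$. The square $\beta_{i,a}^2$ equals
$(p_i(a)-\tilde q_i(a))^2/\tilde q_i(a)$ if $p_i(a)\le3\tilde q_i(a)$, and $4p_i(a)/3$ otherwise. In both
cases it is at most $4\Delta(p_i(a),\tilde q_i(a))$, using \eqref{eq:D3} in the second case. So
$\|\beta\|_2^2\le4\tilde V\le5V$, and
\[
\Var\big[\langle\nu,\Phi(y)\rangle\big]=\beta^\top\Sigma\beta\le5V\sqrt X .
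\]
Since $\sqrt X/N\le V/700$, we get $\Var[Y']\le(20/700+4/700^2)V^2\le V^2/32$. By Chebyshev's inequality,
$Y'\ge V/4\ge v/4$ with probability at least $1/2$.
\end{proof}

\subsection{A Pinning Lemma}

We now show that the condition on $X(\rho)$ in Lemma~\ref{lem:fixed} usually holds.

\begin{lemma}\label{lem:pinning}
For every $p$,
\[
\E_{\rho\sim\calR_0(p)}\left[\frac{X(\rho)}{V(\rho)^2}\cdot\one\{V(\rho)\ge v\}\right]\le\frac{3000\,M}{v^2}.
\]
\end{lemma}

For distinct $i,\ell\in T$ and $b$ in the support of $p_\ell$, write $p_i(a\mid b)$ for
$p_i^{\rho^{\ell\to b}}(a)$. The proof compares $X(\rho)$ with the quantity
\[
W(\rho)=\sum_{\ell\in T}\ \E_{b\sim p_\ell}\sum_{i\in T\setminus\{\ell\}}\ \sum_{a\in[m_i]}
\frac{\big(p_i(a\mid b)-p_i(a)\big)^2}{p_i(a)+\tilde q_i(a)},
\]
which measures how fast the marginals move as coordinates are revealed. We control $W$ with the potential
\[
\Lambda(\rho)=\sum_{i,a}\ln\left(1+\frac{p_i(a)}{\tilde q_i(a)}\right)\ge0,
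\qquad \Gamma(\rho)=e^{-\Lambda(\rho)/M}\in(0,1].
\]

\begin{claim}\label{claim:potential}
For every $\rho$ of positive probability:
\begin{enumerate}
\item $X(\rho)\le9M+12W(\rho)$;
\item $\sum_{\ell\in T}\E_{b\sim p_\ell}\big[\Gamma(\rho^{\ell\to b})-\Gamma(\rho)\big]
\ge\Gamma(\rho)W(\rho)/(6M)$;
\item if $V(\rho)\ge v$, then $\Gamma(\rho)\ge v/(20V(\rho))$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) The $i$th diagonal block of $\Sigma$ is positive semidefinite and is dominated by
$\mathrm{diag}(w_i(a)p_i(a))\preceq3I$. So the diagonal blocks contribute at most $9M$ to $X$. For
$i\ne\ell$, the entry of $\Sigma$ indexed by $(i,a)$ and $(\ell,b)$ is zero if $p_\ell(b)=0$, and otherwise
equals
\[
\sqrt{w_i(a)w_\ell(b)}\;p_\ell(b)\,\big(p_i(a\mid b)-p_i(a)\big).
\]
By \eqref{eq:weights}, $w_\ell(b)p_\ell(b)\le3$ and $w_i(a)\le4/(p_i(a)+\tilde q_i(a))$. So the squares of
these entries sum to at most $12W$.

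(2) For $t>0$ we have $t-1-\ln t=\int_1^t\frac{z-1}z\,dz\ge\frac{(t-1)^2}{2\max(1,t)}$. Taking $t=u'/u$
with $u,u'\in(0,3]$ gives
\[
\ln u-\ln u'\ \ge\ -\frac{u'-u}u+\frac{(u'-u)^2}{6u}.
\]
Apply this with $u=p_i(a)+\tilde q_i(a)$ and $u'=p_i(a\mid b)+\tilde q_i(a)$, and average over
$b\sim p_\ell$. The linear term vanishes because $\E_b[p_i(a\mid b)]=p_i(a)$. The terms of $\Lambda(\rho)$
with $i=\ell$ are nonnegative and do not appear in $\Lambda(\rho^{\ell\to b})$. Summing over $\ell$,
$i\ne\ell$ and $a$ therefore gives
\[
\sum_{\ell\in T}\E_{b\sim p_\ell}\big[\Lambda(\rho)-\Lambda(\rho^{\ell\to b})\big]\ge W(\rho)/6 .
\]
Part 2 follows, since $\Gamma(\rho')-\Gamma(\rho)\ge\Gamma(\rho)\,(\Lambda(\rho)-\Lambda(\rho'))/M$ by
convexity of the exponential.

(3) Pad the sum $\Lambda(\rho)$ with terms $\ln1$ until it has exactly $M$ terms. By the AM--GM inequality
and \eqref{eq:D1},
\[
\frac1{\Gamma(\rho)}\le1+\frac1M\sum_{i,a}\frac{p_i(a)}{q_i(a)+\delta}
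\le4+\frac{2V}{M\delta}=4+\frac{16V}v\le\frac{20V}v.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pinning}]
Use the coupling of Section~\ref{sec:notation}, and apply \eqref{eq:russo} for each fixed $x$. Given
$\rho_s$, each $x_\ell$ with $\ell\in T_s$ has law $p_\ell^{\rho_s}$. So part 2 of
Claim~\ref{claim:potential} gives
\[
-s\frac d{ds}\E[\Gamma(\rho_s)]
=\E\sum_{\ell\in T_s}\big(\Gamma(\rho_s^{\ell\to x_\ell})-\Gamma(\rho_s)\big)
\ge\frac{\E[\Gamma(\rho_s)W(\rho_s)]}{6M}.
\]
Since $\Gamma$ takes values in $(0,1]$, integration yields
$\int_0^1\E[\Gamma(\rho_s)W(\rho_s)]\,\frac{ds}s\le6M$. Under $\calR_0(p)$, the parameter $\tau$ has
density $8\le2/\tau$ on $[1/8,1/4]$. Hence $\E_{\rho\sim\calR_0(p)}[\Gamma W]\le12M$.

When $V\ge v$, part 3 of the claim gives $1/V^2\le1/(Vv)\le20\Gamma/v^2$. Together with part 1,
\[
\frac X{V^2}\cdot\one\{V\ge v\}\le\frac{9M+240\,\Gamma W}{v^2}.
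\]
The right side has expectation at most $2889M/v^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:collision}}

Take $C_2=3000\cdot700^2$, and first let $j=0$. Part 1 of the theorem follows from part 1 of
Lemma~\ref{lem:fixed}. For part 2, Markov's inequality and Lemma~\ref{lem:pinning} give
\[
\Pr_{\rho\sim\calR_0(p)}\Big[V\ge v\ \text{ and }\ N<700\sqrt X/V\Big]
\le\frac{700^2}{N^2}\cdot\frac{3000M}{v^2}=\kappa .
\]
By part 2 of Lemma~\ref{lem:fixed}, the test rejects with probability at least
$\frac12(\Pr[V_0\ge v]-\kappa)$.

Now let $j$ be arbitrary. A draw from $\calR_j(p)$ can be made in two stages. First draw
$\rho^*\sim\calD_{2^{-j}}(p)$, and then restrict its stars according to $\calR_0(p_{|\rho^*})$. Given
$\rho^*$, the test is exactly the test with $j=0$ for the distribution $p_{|\rho^*}$ and the reference
$\bigotimes_{i\in\stars(\rho^*)}q_i$. So both conclusions hold conditionally, with $M$ replaced by
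$M^*=\sum_{i\in\stars(\rho^*)}m_i$. (If $\rho^*$ has no stars, then $Y=V=0$ and they hold trivially.) Both
conclusions are linear in $M^*$, and $\E[M^*]=2^{-j}M$. Averaging over $\rho^*$ completes the proof. \qed

\section{Discussion and Open Problems}

Theorems~\ref{thm:unif} and~\ref{thm:main} show that, in the worst case over product references $q$,
testing an arbitrary $p$ with subcube queries costs the same as testing a product distribution $p$ with
ordinary samples. Two questions remain that our argument does not answer.\medskip

\noindent\textbf{Non-product references:} Can identity to an arbitrary known distribution on $\{0,1\}^n$ be
tested with $\widetilde O(\sqrt n/\eps^2)$ queries? The best upper bound we know is
$\widetilde O(n/\eps^2)$ \cite{AFL24}. Our proof uses independence under $q$ in Bessel's inequality and in
the variance of $Y$ when $p=q$. It also uses the fact that the marginals of $q$ do not change under
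restrictions.\medskip

\noindent\textbf{Instance-optimal bounds:} Theorem~\ref{thm:main} is tight for the uniform distribution,
but some product distributions, such as point masses, are much easier. It would be interesting to express
the complexity as a function of $q$, as \cite{VV17} does for $n=1$.

\begin{thebibliography}{CCKLW21}

\bibitem[ACK18]{ACK18} J.~Acharya, C.~Canonne, G.~Kamath. A chasm between identity and equivalence testing
with conditional queries. \emph{Theory of Computing}, 2018. arXiv:1411.7346.

\bibitem[ADK15]{ADK15} J.~Acharya, C.~Daskalakis, G.~Kamath. Optimal testing for properties of
distributions. \emph{NeurIPS}, 2015.

\bibitem[AFL24]{AFL24} T.~Adar, E.~Fischer, A.~Levi. Improved bounds for high-dimensional equivalence and
product testing using subcube queries. \emph{RANDOM}, 2024. arXiv:2408.02347.

\bibitem[BC18]{BC18} R.~Bhattacharyya, S.~Chakraborty. Property testing of joint distributions using
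conditional samples. \emph{ACM Trans.\ Comput.\ Theory}, 2018. arXiv:1702.01454.

\bibitem[BC\v{S}V23]{BCSV23} A.~Blanca, Z.~Chen, D.~\v{S}tefankovi\v{c}, E.~Vigoda. Complexity of
high-dimensional identity testing with coordinate conditional sampling. \emph{COLT}, 2023.
arXiv:2207.09102.

\bibitem[BGKV21]{BGKV21} A.~Bhattacharyya, S.~Gayen, S.~Kandasamy, N.~V.~Vinodchandran. Testing product
distributions: a closer look. \emph{ALT}, 2021. arXiv:2012.14632.

\bibitem[CCKLW21]{CCKLW21} C.~Canonne, X.~Chen, G.~Kamath, A.~Levi, E.~Waingarten. Random restrictions of
high-dimensional distributions and uniformity testing with subcube conditioning. \emph{SODA}, 2021.
arXiv:1911.07357.

\bibitem[CDKS17]{CDKS17} C.~Canonne, I.~Diakonikolas, D.~Kane, A.~Stewart. Testing Bayesian networks.
\emph{COLT}, 2017.

\bibitem[CFGM16]{CFGM16} S.~Chakraborty, E.~Fischer, Y.~Goldhirsh, A.~Matsliah. On the power of conditional
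samples in distribution testing. \emph{SIAM J.\ Comput.}, 2016.

\bibitem[CM24]{CM24} X.~Chen, C.~Marcussen. Uniformity testing over hypergrids with subcube conditioning.
\emph{SODA}, 2024. arXiv:2302.09013.

\bibitem[CRS15]{CRS15} C.~Canonne, D.~Ron, R.~Servedio. Testing probability distributions using conditional
samples. \emph{SIAM J.\ Comput.}, 2015.

\bibitem[DK16]{DK16} I.~Diakonikolas, D.~Kane. A new approach for testing properties of discrete
distributions. \emph{FOCS}, 2016.

\bibitem[DP17]{DP17} C.~Daskalakis, Q.~Pan. Square Hellinger subadditivity for Bayesian networks and its
applications to identity testing. \emph{COLT}, 2017.

\bibitem[EG22]{EG22} R.~Eldan, R.~Gross. Concentration on the Boolean hypercube via pathwise stochastic
analysis. \emph{Invent.\ Math.}, 2022.

\bibitem[GR00]{GR00} O.~Goldreich, D.~Ron. On testing expansion in bounded-degree graphs. ECCC TR00-020,
2000.

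\bibitem[IvHV20]{IvHV20} P.~Ivanisvili, R.~van Handel, A.~Volberg. Rademacher type and Enflo type coincide.
\emph{Ann.\ of Math.}, 2020.

\bibitem[Mon08]{Mon08} A.~Montanari. Estimating random variables from random sparse observations.
\emph{Eur.\ Trans.\ Telecommun.}, 2008.

\bibitem[Pan08]{Pan08} L.~Paninski. A coincidence-based test for uniformity given very sparsely sampled
discrete data. \emph{IEEE Trans.\ Inform.\ Theory}, 2008.

\bibitem[Pis86]{Pis86} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In
\emph{Probability and Analysis}, Lecture Notes in Math.\ 1206, 1986.

\bibitem[RT12]{RT12} P.~Raghavendra, N.~Tan. Approximating CSPs with global cardinality constraints using
SDP hierarchies. \emph{SODA}, 2012.

\bibitem[VV17]{VV17} G.~Valiant, P.~Valiant. An automatic inequality prover and instance optimal identity
testing. \emph{SIAM J.\ Comput.}, 2017.

\end{thebibliography}

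\appendix
\section{Additional Proofs}\label{app}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:unif}]
As in \cite{BGKV21}, we apply Paninski's perturbation \cite{Pan08} in every coordinate. We choose its size
according to the alphabet. Let $\gamma=6\eps\le1/2$ and $\delta_i=\gamma\sqrt{m_i/M}$, so that
$\sum_i\delta_i^2=\gamma^2$.

Let $z$ be a vector of signs $z_{i,\ell}$, indexed by $i\in[n]$ and $1\le\ell\le\lfloor m_i/2\rfloor$. Set
$s_i(2\ell-1)=z_{i,\ell}$ and $s_i(2\ell)=-z_{i,\ell}$, and set $s_i(m_i)=0$ if $m_i$ is odd. Let $p^z$ be
the product distribution whose density with respect to the uniform distribution $\mathcal U$ is
\[
f^z(x)=\prod_{i\in[n]}\big(1+\delta_is_i(x_i)\big).
\]

\emph{Each $p^z$ is far from uniform.} For $x\sim\mathcal U$, the variables $s_i=s_i(x_i)$ are independent
and symmetric, and each is nonzero with probability at least $2/3$. Let
$f_\pm=\prod_i(1\pm\delta_is_i)$ and $H=\sum_is_i\operatorname{artanh}\delta_i$. Then
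$f_+f_-\ge1-\gamma^2\ge3/4$, and so
\[
|f_+-f_-|=2\sqrt{f_+f_-}\,|\sinh H|\ge\sqrt3\,|H| .
\]
Write $s_i$ as the product of $|s_i|$ and an independent random sign. Jensen's inequality over the $|s_i|$,
followed by Khintchine's inequality over the signs, gives $\E|H|\ge\frac23\cdot\frac\gamma{\sqrt3}$. Since
$f_+$ and $f_-$ have the same law,
\[
\dtv(p^z,\mathcal U)=\tfrac12\,\E|f_+-1|\ge\tfrac14\,\E|f_+-f_-|\ge\gamma/6=\eps .
\]

\emph{Indistinguishability.} For a product distribution of full support, a subcube query can be answered by
drawing one ordinary sample and overwriting the fixed coordinates. So a tester with $N$ adaptive queries
yields a test with $N$ samples that distinguishes $\mathcal U^{\otimes N}$ from
$P=\E_z[(p^z)^{\otimes N}]$, where $z$ is uniform. This requires
$\dtv(P,\mathcal U^{\otimes N})\ge1/3$, and hence $\chi^2(P\,\|\,\mathcal U^{\otimes N})\ge4/9$. On the
other hand,
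\[
\E_{\mathcal U}\big[f^zf^{z'}\big]=\prod_i\Big(1+\frac{2\delta_i^2}{m_i}\sum_\ell z_{i,\ell}z'_{i,\ell}\Big)
\le\exp\Big(\frac{2\gamma^2}M\langle z,z'\rangle\Big).
\]
For independent uniform $z$ and $z'$, the inner product $\langle z,z'\rangle$ is a sum of at most $M/2$
independent signs. Therefore
\[
1+\chi^2(P\,\|\,\mathcal U^{\otimes N})=\E_{z,z'}\Big[\E_{\mathcal U}\big[f^zf^{z'}\big]^N\Big]
\le\exp\big(N^2\gamma^4/M\big).
\]
It follows that $N^2\gamma^4/M\ge\ln(13/9)$, that is, $N=\Omega(\sqrt M/\eps^2)$.
\end{proof}

\end{document}
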